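# A short proof of global regularity for the planar chemotaxis–Navier–Stokes system

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chae, Kang and Lee proved that the chemotaxis–Navier–Stokes system in $\mathbb R^2$ has global regular solutions when the sensitivity is close to a multiple of the consumption rate. We give a short proof that includes local existence and continuation. It splits the cell density as $n=g+\ln(1+n)$ and passes from energy bounds to every Sobolev order in one step. The proof needs fewer sign conditions, gives an explicit threshold, and covers data of infinite mass.

## 1. Introduction

Consider on $\mathbb R^2\times(0,\infty)$ the system

$$
\begin{aligned}
\partial_t n+u\cdot\nabla n-\Delta n&=-\nabla\cdot(\chi(c)n\nabla c),\\
\partial_t c+u\cdot\nabla c-\Delta c&=-k(c)n,\\
\partial_t u+u\cdot\nabla u-\Delta u+\nabla p&=-n\nabla\phi,\qquad \nabla\cdot u=0 .
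\end{aligned}\tag{1}
$$

We write $\|\cdot\|_p$ for the $L^p(\mathbb R^2)$ norm. The standing assumptions are those of [1]:

- $m\ge3$ is an integer, $\chi,k\in C^m([0,\infty))$, and $k(0)=0$;
- $\nabla^l\phi\in L^\infty$ for $1\le l\le m$;
- $(n_0,c_0,u_0)\in H^{m-1}\times H^m\times H^m$, with $n_0,c_0\ge0$ and $\nabla\cdot u_0=0$.

The main theorem of Chae, Kang and Lee [1, Theorem 3] states that the regular solution is global if $\phi\ge0$ and the following two conditions hold.

**(A)** $\sup|\chi-\mu k|<\varepsilon$ for a constant $\mu$ and a sufficiently small $\varepsilon>0$.

**(B)** $\chi,\ k,\ \chi',\ k'\ge0$.

We prove a stronger statement. Put

$$
M=\|c_0\|_\infty,\qquad \bar\chi=\max_{[0,M]}|\chi|,\qquad \bar k=\max_{[0,M]}|k|,
$$

$$
N=\min\Big\{\|n_0\|_1,\ \ \tfrac12\|n_0\|_2^2+\tfrac18\bar\chi^2\|c_0\|_2^2\Big\}.
$$

The number $N$ is finite even when $n_0\notin L^1$.

**Theorem.** *Suppose that on $[0,M]$*

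$$
k\ge0,\qquad \chi'\ge0,\qquad |\chi-\mu k|\le\varepsilon,
$$

*where $\mu>0$ and*

$$
\varepsilon^2N<8\pi\mu. \tag{2}
$$

*Then (1) has a unique global solution with the given data such that, for every $T<\infty$,*

$$
(n,c,u)\in C([0,T];H^{m-1}\times H^m\times H^m),
$$

$$
(\nabla n,\nabla c,\nabla u)\in L^2(0,T;H^{m-1}\times H^m\times H^m).
$$

*Uniqueness also holds with $L^\infty$ in place of continuity in time.*

### Why this contains the theorem of [1]

If $\mu>0$ and $n_0\in L^1$, then (2) holds whenever $\varepsilon^2\|n_0\|_1<8\pi\mu$. The original proof has the same dependence: its condition $\epsilon C_3<2$ in [1, §3] asks that $\varepsilon^2\|n_0\|_1/\mu$ lie below an absolute constant.

If $\mu>0$ and $n_0\notin L^1$, note that $\bar\chi\le\mu\bar k+1$ for $\varepsilon\le1$. Thus $N$ is bounded independently of $\chi$ and $\varepsilon$, and (2) again holds for all small $\varepsilon$.

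If one allows $\mu\le0$ in (A), then (B) gives $0\le\chi<\varepsilon$. We may then replace $\mu$ by $\varepsilon/(1+\bar k)$, and (2) becomes $\varepsilon N(1+\bar k)<8\pi$.

### Previous results

Duan, Lorz and Markowich [4] combined the entropy $\int n\ln n$ with a gradient energy of $c$. Liu and Lorz [5] used this method to obtain global weak solutions in the plane, and Winkler [6] obtained global classical solutions in bounded convex planar domains. These results assume, among other things, that $k/\chi$ is concave. Zhang and Zheng [8] treated rough integrable data in $\mathbb R^2$ for $\chi=1$, $k(c)=c$; see also Xu and Liu [9]. For the same model coefficients, Shi, Wang and Yang [10] recently obtained large-data regularity with Stokes flow in $\mathbb R^3$, and without fluid in bounded domains of any dimension. None of these results covers the class (A), (B).

For that class, the shortest proof I know is the one in [1]. Its last part can be replaced by the continuation criterion $n\in L^2_{t,x}$ of [2], but that criterion is itself proved by reduction to the criteria of [1].

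The preprint [3] announces the theorem without (A), by a longer local argument built on [1, 2]. In the version I consulted, its Lemma 5 uses $\sup_{Q_{\rho/2}}\theta\le\mu\inf_{Q_\rho}\theta$ with $\mu<1$ and $\theta>0$, which cannot hold. I do not use [3], and I do not claim to remove (A).

### What is new

The cancellation between chemotaxis and consumption is the one used in [1]. Two devices replace most of the remaining argument.

1. **The splitting $n=g+\ell$, with $\ell=\ln(1+n)$.** The function $g$ appears when one differentiates the nonnegative entropy $\int[(1+n)\ln(1+n)-n]$. Its integral is bounded by $N$ for all time, so it also serves as the mass. The remainder $\ell$ is then bounded in $L^2$. This removes the estimates in [1] for the moment $\int\langle x\rangle n$, the negative part of $n\ln n$, and the potential energy $\int n\phi$.

2. **One step from energy bounds to $H^m$.** Each nonlinear term in (1) is a product of two factors that the energy bounds place in $L^4_{t,x}$. A single product estimate therefore closes the argument for every $m$. This removes the vorticity estimates, the $H^2$ estimate for $c$, and both blow-up criteria of [1] (Proposition 1 and Theorem 2), with their order-by-order bootstrap.

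As a result, the assumptions $\phi\ge0$, $\chi\ge0$ and $k'\ge0$ are not needed. In addition, the proof in [1] uses $\int\langle x\rangle n_0<\infty$, which its hypotheses do not imply: consider $n_0=(1+|x|^2)^{-1}$. The proof below covers all data in the statement.

Several ingredients have precedents. Shifted entropies are used for integrable densities in [8, 9]. Step 3 is a variant of Winkler's estimate for $\ln(1+n)$ in [7]. The $L^2$ estimate for $n$ in Step 4 appears in [2]. The use of $L^4_{t,x}$ follows Ladyzhenskaya's treatment of the planar Navier–Stokes equations.

## 2. Standard inequalities

Besides the linear heat equation and the embedding $H^2\subset L^\infty$, we use four textbook inequalities on $\mathbb R^2$; see [11, 12]. The first two are the isoperimetric Sobolev inequality and Ladyzhenskaya's inequality:

$$
\|f\|_2^2\le\frac1{4\pi}\|\nabla f\|_1^2\qquad(f\in W^{1,1}),\tag{S}
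$$

$$
\|f\|_4^2\le C\|f\|_2\|\nabla f\|_2\qquad(f\in H^1).\tag{L}
$$

The other two are the Moser product and composition inequalities. Let $s\ge1$ be an integer, and let $(p,q)=(\infty,2)$ or $(4,4)$. Then

$$
\|fw\|_{H^s}\le C\big(\|f\|_p\|w\|_{W^{s,q}}+\|w\|_p\|f\|_{W^{s,q}}\big).\tag{P}
$$

If $F\in C^s(\mathbb R)$, $F(0)=0$ and $\|f\|_\infty\le r$, then

$$
\|F(f)\|_{W^{s,q}}\le C(F,r)\,\|f\|_{W^{s,q}}.\tag{C}
$$

Both follow from the Leibniz or chain rule, Hölder's inequality and Gagliardo–Nirenberg interpolation. In particular, $H^s$ is an algebra for $s\ge2$.

## 3. Proof of the Theorem

### Step 1. Local existence and uniqueness

Extend $\chi$ and $k$ to functions in $C^m(\mathbb R)$, and set $K(c)=\int_0^c\chi$. Step 2 shows that the choice of extension is irrelevant.

Let $X_j$ be the space of triples $U=(n,c,u)\in H^{j-1}\times H^j\times H^j$ with $\nabla\cdot u=0$. Write $|U|_j$ for its Hilbert norm, taking $\|f\|_{H^s}=\|(1-\Delta)^{s/2}f\|_2$. Eliminating the pressure with the Leray projection $\mathbb P$ turns (1) into $\partial_tU-\Delta U=R(U)$, where

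$$
R(U)=-\Big(\nabla\cdot\big(nu+n\nabla K(c)\big),\ \ u\cdot\nabla c+nk(c),\ \ \mathbb P\big[\nabla\cdot(u\otimes u)+n\nabla\phi\big]\Big).
$$

The map $R:X_m\to X_{m-1}$ is Lipschitz on bounded sets. To see this, write

$$
F(c)-F(\tilde c)=(c-\tilde c)\int_0^1F'\big(\tilde c+\tau(c-\tilde c)\big)\,d\tau
$$

and apply (C) to $F'-F'(0)$. It follows that $c\mapsto K(c)$ and $c\mapsto k(c)$ are Lipschitz on bounded subsets of $H^m$ and $H^{m-1}$, respectively. The claim now follows because these two spaces are algebras and $\nabla\phi\in W^{m-1,\infty}$.

For $U_0\in X_m$ and $f\in L^2(0,T;X_{m-1})$, the heat equation $\partial_tU-\Delta U=f$ has a unique solution, which lies in $C([0,T];X_m)\cap L^2(0,T;X_{m+1})$. Pairing the equation with $U$ in $X_m$ gives

$$
\frac d{dt}|U|_m^2+|U|_{m+1}^2\le2|U|_m^2+|f|_{m-1}^2.\tag{3}
$$

In particular,

$$
\sup_{[0,T]}|U|_m^2\le e^{2T}\Big(|U_0|_m^2+T\sup_{[0,T]}|f|_{m-1}^2\Big).
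$$

Hence the map sending $V$ to the solution with $f=R(V)$ is a contraction of the closed ball of radius $|U_0|_m+1$ in $C([0,T];X_m)$. Here $T>0$ depends only on an upper bound for $|U_0|_m$. Applying (3) and Gronwall's lemma to the difference of two solutions gives uniqueness in $L^\infty(0,T;X_m)$.

We thus have a maximal solution on an interval $[0,T^*)$, with the stated regularity on compact subintervals. If $T^*<\infty$, then $|U(t)|_m$ is unbounded. **Assume from now on that $T^*<\infty$.** We shall bound $|U(t)|_m$. The constants $C$ below do not depend on $t\in[0,T^*)$.

### Step 2. Signs and the basic identity

Let $F$ be convex with $F(0)=F'(0)=0$, and let $F'$ be Lipschitz and piecewise $C^1$. Since $n\in C^1([0,T^*);L^2)$ and $F'(n)\in H^1$, we may test the first equation with $F'(n)$. The transport term vanishes, and

$$
\frac d{dt}\int F(n)+\int F''(n)|\nabla n|^2=\int\chi(c)\,nF''(n)\,\nabla n\cdot\nabla c.\tag{4}
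$$

By Young's inequality,

$$
\frac d{dt}\int F(n)\le\frac14\int\chi(c)^2\,n^2F''(n)\,|\nabla c|^2.\tag{5}
$$

On compact subintervals of $[0,T^*)$, the functions $n$, $c$, $\nabla c$ and $k(c)/c$ are bounded. Thus (5) with $F(s)=\min(s,0)^2$ and Gronwall's lemma give $n\ge0$. Testing the second equation with $\min(c,0)$ gives $c\ge0$ in the same way.

For the upper bound, test the second equation with $(c-M)_+$. Since $k(M)\ge0$ and $n\ge0$,

$$
-k(c)\,n\,(c-M)_+\le n\,|k(c)-k(M)|\,(c-M)_+ .
$$

On compact time intervals the right side is at most a constant times $(c-M)_+^2$, so $c\le M$. In particular $k(c)n\ge0$. Testing with $c$ now gives

$$
n\ge0,\qquad 0\le c\le M,\qquad \|c(t)\|_2^2+2\int_0^t\|\nabla c\|_2^2\le\|c_0\|_2^2.\tag{6}
$$

### Step 3. Splitting the density

Set

$$
\ell=\ln(1+n),\qquad g=n-\ell\ge0,\qquad D=\int\frac{|\nabla n|^2}{1+n}.
$$

We claim that

$$
\int g\le N,\qquad \|\ell\|_2^2\le2N,\qquad \|g\|_2^2\le\frac{N}{2\pi}D.\tag{7}
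$$

For $0<a\le1$ and $s\ge0$, let $G_a(s)=\int_0^s\frac{r}{a+r}\,dr$. Then

$$
g=G_1(n)\le G_a(n),\qquad G_a(s)\le\min\Big(s,\frac{s^2}{2a}\Big),\qquad 0\le s^2G_a''(s)\le a.
$$

By (5) with $F=G_a$, and by (6),

$$
\int g(t)\le\int G_a(n_0)+\frac a8\,\bar\chi^2\|c_0\|_2^2.
$$

Taking $a=1$, and separately letting $a\to0$, proves the first bound in (7).

The second bound follows from $g=e^\ell-1-\ell\ge\ell^2/2$.

For the third, note that $\nabla g=\frac n{1+n}\nabla n$ and $g=\int_0^n\frac{r}{1+r}\,dr\ge\frac{n^2}{2(1+n)}$. By (S) and Cauchy–Schwarz,

$$
4\pi\|g\|_2^2\le\|\nabla g\|_1^2\le D\int\frac{n^2}{1+n}\le2ND.
$$

### Step 4. Energy bounds

We show that $n$, $c$, $\nabla c$ and $u$ all belong to

$$
\mathcal E=L^\infty(0,T^*;L^2)\cap L^2(0,T^*;H^1).
$$

For $c$ this follows from (6).

Let $h(s)=(1+s)\ln(1+s)-s$. Then $0\le h(s)\le s^2/2$ for $s\ge0$, and $nh''(n)\nabla n=\nabla g$. Use (4) with $F=h$ and integrate by parts. Since $\chi'\ge0$ and $g\ge0$,

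$$
\frac d{dt}\int h(n)+D=\int\chi(c)\nabla g\cdot\nabla c\le-\int\chi(c)\,g\,\Delta c.\tag{8}
$$

Next, test the second equation with $-\Delta c$. Two integrations by parts and $\nabla\cdot u=0$ give

$$
\int(u\cdot\nabla c)\Delta c=-\sum_{i,j}\int\partial_ju_i\,\partial_ic\,\partial_jc=\sum_{i,j}\int c\,\partial_ju_i\,\partial_i\partial_jc .
$$

Since $\|\nabla^2c\|_2=\|\Delta c\|_2$, we obtain

$$
\frac12\frac d{dt}\|\nabla c\|_2^2+\|\Delta c\|_2^2\le\int k(c)(g+\ell)\Delta c+M\|\nabla u\|_2\|\Delta c\|_2.\tag{9}
$$

Put

$$
E=\int h(n)+\frac\mu2\|\nabla c\|_2^2,\qquad Q=D+\mu\|\Delta c\|_2^2,
$$

and add $\mu$ times (9) to (8). The terms containing $g$ nearly cancel. By (7),

$$
\int(\mu k-\chi)(c)\,g\,\Delta c\le\varepsilon\sqrt{\frac{ND}{2\pi}}\,\|\Delta c\|_2\le\theta Q,\qquad \theta=\varepsilon\sqrt{\frac N{8\pi\mu}},
$$

and $\theta<1$ by (2). Since $\|\ell\|_2^2\le2N$, the other terms are at most $C(1+\|\nabla u\|_2)\|\Delta c\|_2$. With $\delta=(1-\theta)/2$, Young's inequality gives a constant $\lambda>0$ such that

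$$
E'+\delta Q\le\lambda\big(1+\|\nabla u\|_2^2\big).\tag{10}
$$

Now test the third equation with $u$. By (7), $\|n\|_2\le\|g\|_2+\|\ell\|_2\le C(1+\sqrt Q)$, so

$$
\frac d{dt}\|u\|_2^2+2\|\nabla u\|_2^2\le2\|\nabla\phi\|_\infty\|n\|_2\|u\|_2\le C(1+\sqrt Q)\|u\|_2.
$$

Add $\lambda$ times this inequality to (10), and use Young's inequality again:

$$
\frac d{dt}\big(E+\lambda\|u\|_2^2\big)+\frac\delta2Q+\lambda\|\nabla u\|_2^2\le C\big(1+\|u\|_2^2\big).
$$

Since $E\ge0$ and $E(0)<\infty$, Gronwall's lemma gives $u,\nabla c\in\mathcal E$.

By (L), $\mathcal E\subset L^4(0,T^*;L^4)$. Finally, (4) with $F(s)=s^2/2$, together with (L), gives

$$
\frac12\frac d{dt}\|n\|_2^2+\|\nabla n\|_2^2\le\bar\chi\|\nabla c\|_4\|n\|_4\|\nabla n\|_2\le\frac12\|\nabla n\|_2^2+C\|\nabla c\|_4^4\|n\|_2^2.
$$

The coefficient $\|\nabla c\|_4^4$ is integrable on $(0,T^*)$, so $n\in\mathcal E$ as well.

### Step 5. From energy bounds to $H^m$

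Define

$$
A=1+\|n\|_4+\|c\|_4+\|\nabla c\|_4+\|u\|_4,
$$

$$
B=\|n\|_{W^{m-1,4}}+\|c\|_{W^{m,4}}+\|u\|_{W^{m,4}}.
$$

Step 4 gives $\int_0^{T^*}A^4\,dt<\infty$. Applying (L) to each derivative gives $B^2\le C|U|_m|U|_{m+1}$.

By the definition of $R$,

$$
\begin{aligned}
|R(U)|_{m-1}\le C\big(&\|nu\|_{H^{m-1}}+\|n\nabla K(c)\|_{H^{m-1}}+\|u\cdot\nabla c\|_{H^{m-1}}\\
&+\|nk(c)\|_{H^{m-1}}+\|u\otimes u\|_{H^m}+\|n\|_{H^{m-1}}\big).
\end{aligned}
$$

By (C) and $0\le c\le M$, each of the factors $n$, $u$, $\nabla c$, $\nabla K(c)$, $k(c)$ has $L^4$ norm at most $CA$ and $W^{m-1,4}$ norm at most $CB$. Also $\|u\|_{W^{m,4}}\le B$. So (P) with $(p,q)=(4,4)$ bounds each of the five products by $CAB$. Hence, for almost every $t$,

$$
|R(U)|_{m-1}^2\le CA^2|U|_m|U|_{m+1}\le|U|_{m+1}^2+CA^4|U|_m^2.
$$

Inserting this in (3) gives

$$
\frac d{dt}|U|_m^2\le CA^4|U|_m^2.
$$

By Gronwall's lemma, $|U|_m$ is bounded on $[0,T^*)$, which contradicts Step 1. Therefore $T^*=\infty$. The regularity and uniqueness assertions were proved in Step 1. $\qquad\blacksquare$

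**Remark.** The solution is also classical in the pointwise sense for $t>0$. Since $R(U)\in C([0,T];X_2)$, Duhamel's formula shows that $U$ is locally Hölder continuous in $t>0$ with values in $X_{7/2}\subset C^{1,1/2}\times C^{2,1/2}\times C^{2,1/2}$. The equations then show that $\partial_tc$ and $\partial_tu$ are continuous and that $\partial_tn-\Delta n$ is locally Hölder continuous. Interior Schauder estimates for the heat equation give the continuity of $\partial_tn$ and $\nabla^2n$.
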